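\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\begin{titlepage}
\vspace*{30mm}
\begin{center}
{\Large\bf Complete $\alpha'^3$ Corrections to D1D5p Black Hole Entropy\\[2mm] from Duality Covariance}

\vspace*{10mm}
Claude. Autonomous unpublished manuscript
\vspace*{10mm}
\end{center}

\begin{abstract}
We compute the $\alpha'^3$ correction to the entropy of the asymptotically flat $D1D5p$ black hole of IIB string theory on $S^1\times T^4$, with all flux and scalar couplings included. The mass, the three charges and the two angular momenta are arbitrary. Duality covariance and a one-loop computation reduce the eight-derivative action to a closed formula, which involves only the coefficient function of $R^4$ near the two poles of the horizon. The formula holds at any string coupling. We find that the ten dimensional $\alpha'^3$ term raises the entropy of every non-extremal solution of the family. Near the BPS bound the correction starts at order $T^3$. For the extremal rotating black holes that are not BPS, both the mass and the entropy are lowered, and we give both shifts.
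\end{abstract}
\end{titlepage}

\section{Introduction}

The $D1D5p$ system gave the first statistical account of the entropy of a black hole \cite{SV}. Higher derivative terms replace the area law by Wald's formula \cite{Wald}, which for extremal horizons can be evaluated with Sen's entropy function \cite{Sen}. In type II theories the first such term has eight derivatives and coefficient $\gamma=\frac18\zeta(3)\alpha'^3$.

Ghodsi \cite{Ghodsi} applied the entropy function to the static BPS $D1D5p$ black hole in ten dimensions. He kept the terms quartic in the curvature and found a relative correction $3\gamma(Q_1Q_5)^{-3/2}$. Similar truncations were then applied to near-extremal throats \cite{follow}. On these backgrounds, however, the square of the three-form is as large as the curvature, so the omitted terms $F_3^2R^3,\dots,F_3^8$ are of the same order as those retained. In fact the $AdS_3\times S^3\times T^4$ throat is known to receive no correction to its entropy \cite{GKT,KL,Prester}.

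Much less is known outside the throat limit, where nothing protects the entropy. In type II theory the correction is known for neutral black holes \cite{Myers}, and at tree level an $O(2,2)$ transformation adds momentum and fundamental string charge \cite{CMW}. Three-charge results exist for the four-derivative terms of the heterotic string \cite{het}. Very recently Herderschee, Ivo, Lin and Wang obtained the tree-level correction for IIA backgrounds with a Ricci-flat lift to eleven dimensions \cite{HILW1}, and then the full bosonic tree-level actions of both type II theories, each with about $10^5$ terms \cite{HILW2}. Bobev and Gautason found the 1623 terms of the eleven dimensional action \cite{BG}. These works treat $AdS$ backgrounds and branes with one charge. To our knowledge the correction for the non-extremal $D1D5p$ black hole has not been computed, even at tree level and without rotation.

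We compute it here for the general rotating solution and at any string coupling. The component form of the action is never needed. The method has three steps:

1. Reduce the Euclidean black hole along the time translation. If both angular momenta are turned on, this vector has no zeros. The $E_7$ covariance of the eight-derivative action \cite{BV1,BV2} then moves the charges out of the solution and into the coefficient function of $R^4$.

2. Use the $USp(8)$ symmetry of the neutral solution to show that its action depends on this function only along one line in the space of scalars.

3. Find this dependence from the loop of a Kaluza-Klein multiplet on the neutral solution. The use of such loops to generate $R^4$ goes back to \cite{GGV}, and the heat kernel expansion we need is the one used in \cite{HILW1}.

The resulting correction to the Gibbs free energy is
\begin{equation}
\Delta G=\frac{\pi\gamma\mu^4}{32G_5}\,\frac{\cH''(r_+^2+a^2)-\cH''(r_+^2+b^2)}{a^2-b^2}\,.\label{intro}
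\end{equation}
Here $\mu$, $a$ and $b$ are the mass and rotation parameters and $r_+$ is the horizon radius. The function $\cH$ is read off from the coefficient of $R^4$. At tree level it is
\begin{equation}
\cH(\Sigma)=\big[(\Sigma+\mu\sinh^2\delta_1)(\Sigma+\mu\sinh^2\delta_5)\big]^{-3/2}\,,
\end{equation}
where $\delta_1$ and $\delta_5$ are the boost parameters of the $D1$ and $D5$ charges.

Section two recalls the supergravity solution and its thermodynamics. Section three carries out the three steps in five dimensions, for an arbitrary supersymmetric $R^4$ coupling. In section four we insert the ten dimensional IIB coupling and obtain the entropy, its sign and its extremal limits. The last section compares the result with known cases. Two appendices contain the curvature of the neutral solution and a supertrace.

\section{Rotating $D1D5p$ black holes in IIB supergravity}

We wrap $N_5$ D5-branes on $S^1\times T^4$ and $N_1$ D1-branes on $S^1$, and add $N_p$ units of momentum along the circle. The general black hole with these charges was found in \cite{CY}. It depends on $\mu$, $a$, $b$ and three boosts $\delta_i$, $i=1,5,p$. We write $s_i=\sinh\delta_i$, $c_i=\cosh\delta_i$, $\Pi_s=s_1s_5s_p$, $\Pi_c=c_1c_5c_p$ and
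\begin{equation}
\Sigma=r^2+a^2\cos^2\theta+b^2\sin^2\theta\,,\quad f=1-\frac{\mu}{\Sigma}\,,\quad h_i=\Sigma+\mu s_i^2\,,\quad H_i=\frac{h_i}{\Sigma}\,.
\end{equation}
The string frame metric and the dilaton are
\begin{equation}
ds_{10}^2=\frac{(H_1H_5)^{1/6}}{H_p^{1/3}}\,ds_5^2+\frac{H_p}{\sqrt{H_1H_5}}(dy+A_p)^2+\sqrt{\frac{H_1}{H_5}}\,dz_j^2\,,\qquad e^{2\phi}=g_s^2\frac{H_1}{H_5}\,.\label{ten}
\end{equation}
The gauge potentials will not be needed. The five dimensional Einstein metric is
\begin{equation}
ds_5^2=-\rho^2(dt+k)^2+\rho^{-1}ds_4^2\,,\qquad\rho^2=\frac{f}{(H_1H_5H_p)^{2/3}}\,,\qquad k=\frac{\mu}{\Sigma}\Big(\frac{\Pi_c}{f}\sigma-\Pi_s\tilde\sigma\Big)\,,\label{five}
\end{equation}
where $\sigma=a\sin^2\theta\,d\varphi_1+b\cos^2\theta\,d\varphi_2$, the form $\tilde\sigma$ has $a$ and $b$ exchanged, and
\begin{align}
f^{-1/2}ds_4^2={}&\frac{\Sigma\,r^2dr^2}{(r^2+a^2)(r^2+b^2)-\mu r^2}+\Sigma\,d\theta^2+\frac{\mu}{\Sigma f}\,\sigma^2\nonumber\\
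&+(r^2+a^2)\sin^2\theta\,d\varphi_1^2+(r^2+b^2)\cos^2\theta\,d\varphi_2^2\,.
\end{align}
For $\delta_i=0$ this is the Myers-Perry metric \cite{MP}, with $\sqrt{-g}=r\Sigma\sin\theta\cos\theta$. The charged solution is generated from the neutral one by a constant element of $E_7$, the duality group of the theory reduced along $t$ \cite{CY,CH}. Accordingly $ds_4^2$ does not depend on the boosts.

The mass, charges and angular momenta are \cite{CY,CL}
\begin{gather}
M=\frac{\pi\mu}{8G_5}\sum_i\cosh2\delta_i\,,\qquad Q_i=\mu s_ic_i\,,\qquad N_1N_5N_p=\Big(\frac{\pi}{4G_5}\Big)^2Q_1Q_5Q_p\,,\nonumber\\
J_a=\frac{\pi\mu}{4G_5}(a\Pi_c-b\Pi_s)\,,\qquad J_b=\frac{\pi\mu}{4G_5}(b\Pi_c-a\Pi_s)\,.\label{charges}
\end{gather}
The horizon radii obey $r_+\pm r_-=\sqrt{\mu-(a\mp b)^2}$. The leading entropy and the temperature are given by
\begin{equation}
S_0=\frac{\pi^2\mu}{2G_5}(r_+\Pi_c+r_-\Pi_s)\,,\qquad TS_0=\frac{\pi}{4G_5}(r_+^2-r_-^2)\,.\label{S0}
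\end{equation}

\section{Corrected free energy of D1D5p at d=5}

Through eight derivatives the local action of the five dimensional theory is
\begin{equation}
\frac{1}{16\pi G_5}\int d^5x\sqrt{-g}\,\big(R+\dots+\gamma L_5[\cE]\big)\,,\qquad L_5[\cE]=\cE\,W+\dots\,,\label{act}
\end{equation}
where $\cE$ is a function of the scalars and, in terms of the Weyl tensor,
\begin{equation}
W=C^{hmnk}C_{pmnq}{C_h}^{rsp}{C^q}_{rsk}+\tfrac12C^{hkmn}C_{pqmn}{C_h}^{rsp}{C^q}_{rsk}\,.
\end{equation}
The dots in $L_5$ stand for the full supersymmetric completion. In this section $\cE$ is any function for which the completion exists.

To first order in $\gamma$ the corrected solution is not required \cite{GKT,RS}. At fixed temperature and potentials one has
\begin{equation}
\Delta G=-\frac{\gamma}{16\pi G_5}\int_{r>r_+}dr\,d\theta\,d\varphi_1d\varphi_2\,\sqrt{-g}\,L_5[\cE]\,,\label{RS}
\end{equation}
evaluated on (\ref{five}). The same quantity is the shift of the Helmholtz free energy at fixed $T$, $J$ and $Q$. The shift of the entropy at fixed $M$, $J$ and $Q$ is $-\Delta G/T$.

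\subsection{Removing the charges}

We use the following result of Bossard and Verschinin \cite{BV1,BV2}, reviewed in \cite{OPS}. Up to field equations and total derivatives, an eight-derivative invariant of maximal supergravity in four dimensions is determined by the coefficient $\cE_4$ of $W$, which is a function on $E_{7(7)}/SU(8)$. It has the form
\begin{equation}
L_4[\cE_4]=\sum_{n=0}^{12}\big\langle\cD^n\cE_4\,,\,L^{(n)}\big\rangle\,.\label{BV}
\end{equation}
Here $\cD^n\cE_4$ is the part of the $n$-th covariant derivative that lies in the $SU(8)$ representation $\mathbf R_n=[0,0,0,n,0,0,0]$. The $L^{(n)}$ are $E_7$ invariant local expressions in the field strengths, which transform in $\mathbf R_n$ and do not depend on $\cE_4$. The function $\cE_4$ obeys the linear $E_7$ invariant differential equations of the minimal representation. These express all other parts of its $n$-th derivative through the $\cD^k\cE_4$ with $k<n$, by constant $SU(8)$ covariant maps.

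The correction is not invariant under $E_7$, which obstructs its direct use for generating corrected solutions \cite{PS}. It is however covariant. For any solution $\Phi$ and any $\mathsf g\in E_7$, equation (\ref{BV}) gives
\begin{equation}
L_4[\cE_4](\mathsf g\cdot\Phi)=L_4[\cE_4\circ\mathsf g](\Phi)\,.\label{cov}
\end{equation}
These are local identities, analytic in the fields. They therefore hold also for the complex field values of Euclidean black holes.

Now reduce (\ref{act}) along $\xi=\partial_\tau$, where $\tau=it$. The result is supersymmetric, so it is of the form (\ref{BV}). With the ansatz (\ref{five}) we have $\sqrt{g_5}=\rho^{-1}\sqrt{g_4}$, and $W$ acquires a factor $\rho^4$. Hence
\begin{equation}
\sqrt{g_5}\,L_5[\cE]=\sqrt{g_4}\,L_4[\cE_4]+\partial_\mu(\sqrt{g_4}\,V^\mu)\,,\qquad\cE_4=\rho^3\cE\,.\label{red}
\end{equation}
The vector $V$ can be taken to be a local gauge invariant expression. The only obstructions to this are characteristic classes \cite{BBH}, and in four dimensions these have at most four derivatives.

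For a static black hole the last term of (\ref{red}) cannot be dropped, since $\rho$ vanishes at the horizon and the four dimensional fields are singular there. Rotation cures this. Take $a$ and $b$ small, imaginary and nonzero, with $a^2\neq b^2$. The Euclidean solution is then smooth on $\mathbb R^2\times S^3$, and appendix A shows that
\begin{equation}
0<f_0\le f\le1\label{range}
\end{equation}
everywhere, for some constant $f_0$. So $\xi$ has no zeros, and every four dimensional tensor lifts to a smooth tensor in five dimensions. The last term of (\ref{red}) is $\sqrt{g_5}$ times the divergence of the smooth vector $\rho V$. This vector has seven derivatives and decays too fast to contribute at infinity, so the term integrates to zero. The same argument removes every other total derivative ambiguity of $L_4$.

Let $\Phi_0$ be the neutral solution with the same $\mu$, $a$ and $b$, and define
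\begin{equation}
\Lambda[\cE_4]=\int_{r>r_+}d^4x\,\sqrt{g_4}\,L_4[\cE_4](\Phi_0)\,.
\end{equation}
The charged solution is $\mathsf g\cdot\Phi_0$. Equations (\ref{RS}), (\ref{cov}) and (\ref{red}) then give
\begin{equation}
\Delta G=-\frac{\gamma}{16\pi G_5}\,\Lambda\big[(\rho^3\cE)\circ\mathsf g\big]\,.\label{GL}
\end{equation}

\subsection{Reduction to one variable}

The solution $\Phi_0$ belongs to pure five dimensional gravity, so it is invariant under the R-symmetry group $USp(8)\subset SU(8)$. Its only varying scalar is $\rho=\sqrt f$. This moves along a geodesic of $E_{7(7)}/SU(8)$ with affine parameter $\log f$, whose tangent $v$ is the $USp(8)$ singlet in $\mathbf R_1=\mathbf{70}$.

By this symmetry each $L^{(n)}(\Phi_0)$ is a $USp(8)$ singlet of $\mathbf R_n$. Since $SU(8)/USp(8)$ is a symmetric space, an irreducible representation contains at most one singlet. The projection $v_n$ of $v^{\otimes n}$ to $\mathbf R_n$ is a singlet, and it is nonzero. Indeed, the $SU(8)$ orbit of a highest weight vector spans the $\mathbf{70}$, so it contains some $w$ with $\langle w,v\rangle\neq0$. Then $w^{\otimes n}$ lies in $\mathbf R_n$ and $\langle w^{\otimes n},v^{\otimes n}\rangle\neq0$. It follows that (\ref{BV}) involves $\cE_4$ only through the numbers $e_n=\langle\cD^n\cE_4,v_n\rangle$.

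The $n$-th derivative of $\cE_4$ along the geodesic is its full $n$-th covariant derivative contracted with $v^{\otimes n}$. By the differential equations and the uniqueness of the singlets,
\begin{equation}
(f\partial_f)^n\cE_4=e_n+\sum_{k<n}\kappa_{nk}\,e_k\,,
\end{equation}
with constants $\kappa_{nk}$ that do not depend on $\cE_4$. This system is triangular and can be solved for the $e_n$. Therefore
\begin{equation}
\Lambda[\cE_4]=\int_{r>r_+}d^4x\,\sqrt{g_4}\,\sum_{n=0}^{12}\ell_n(x)\,(f\partial_f)^n\cE_4\,,\label{line}
\end{equation}
where the $\ell_n$ are smooth, integrable and independent of $\cE_4$. Thus $\Lambda$ depends only on the restriction $\cE_4(f)$ to the geodesic, and it is a continuous linear functional on $C^{12}[f_0,1]$. It is enough to find it on a set of functions with dense span.

\subsection{The loop of a Kaluza-Klein multiplet}

Such a set comes from integrating out a half-BPS multiplet of mass $\mathcal M$. At one loop the derivative expansion starts with an eight-derivative supersymmetric invariant. Its coefficient function is the four dimensional box integral at zero momentum, which is a constant times $\mathcal M^{-4}$ \cite{GGV,BK}. We use the multiplet only as a way to generate this local invariant, so global boundary conditions play no role.

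Regard $\Phi_0$ as a Ricci-flat solution of eleven dimensional supergravity on $T^6$. Take the multiplet with momentum $\omega\neq0$ along $\xi$ and momentum $m$ along one direction of the torus. Its mass in the metric $ds_4^2$ is given by $\mathcal M^2=f^{-1/2}(m^2+\omega^2/f)$, so it generates the invariant with
\begin{equation}
\cE_{\omega,m}(f)=\frac{f^3}{(\omega^2+m^2f)^2}\,.\label{family}
\end{equation}

In the standard gauges, and after squaring the fermionic operators, all fields and ghosts have the kinetic operator $\Delta_L+m^2$, where \cite{CDFT,HILW1}
\begin{equation}
\Delta_L=-\nabla^2+E\,,\qquad E=-\tfrac14R_{ABCD}\cJ^{AB}\cJ^{CD}\,,
\end{equation}
and $\cJ^{AB}$ are the antihermitian $Spin(5)$ generators. The fermion determinant has no phase, because reflecting an unused direction of the torus reverses the sign of the Dirac operator. Projecting on momentum $\omega$, the effective Lagrangian density is a constant times
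\begin{equation}
\sqrt{g_5}\int_0^\infty\frac{ds}{s}\,e^{-sm^2}\int_{-\infty}^\infty d\tau\,e^{-i\omega\tau}\,\cK\,,\qquad\cK=\Str\langle x|e^{\tau\mathcal L_\xi}e^{-s\Delta_L}|x\rangle\,.\label{loop}
\end{equation}
Here $\Str$ is the weighted trace over the spin indices of fields and ghosts. The Lie derivative is
\begin{equation}
\mathcal L_\xi=\nabla_\xi+K\,,\qquad K=\tfrac12K_{AB}\cJ^{AB}\,,\qquad K_{AB}=\nabla_A\xi_B\,.
\end{equation}

We expand $\cK$ in derivatives of the background at fixed $\tau^2/s$, using normal coordinates and radial gauge at $x$. Generators enter through $E$, through $K$ and through the spin connection. The matrix $E(x)$ has two derivatives and two generators, and $K(x)$ has one of each. Their derivatives, and all Taylor coefficients of the connection and of the metric, have more derivatives than generators. But $\Str$ vanishes on products of fewer than eight generators and is symmetric on products of eight (appendix B). So at eight derivatives only $E(x)$ and $K(x)$ contribute, and they may be treated as commuting. This is the counting of \cite{HILW1}, familiar from local index theorems \cite{Getzler}. It gives
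\begin{equation}
\cK\big|_8=(4\pi s)^{-5/2}\,e^{-\tau^2f/4s}\;\Str\,e^{\tau K-sE}\big|_8\,.\label{K8}
\end{equation}

The curvature of the Myers-Perry metric is quadratic in $K_{AB}$ (appendix A), and this allows the supertrace to be done in closed form. We show in appendix B that
\begin{gather}
\Str\,e^{\tau K-sE}\big|_8=\frac{s^4\mu^4}{\Sigma^8}\,P(z)\,,\qquad z=\frac{\mu\tau^2}{4s\Sigma}\,,\nonumber\\
P(z)=z^4+24z^3+180z^2+480z+360\,.\label{str}
\end{gather}
This polynomial satisfies
\begin{equation}
P(z)\,e^z=\sum_{n\ge0}(n+3)(n+4)(n+5)(n+6)\frac{z^n}{n!}=\Sigma^7\,\partial_\Sigma^4\big(\Sigma^{-3}e^z\big)\,.
\end{equation}
Since $e^{-\tau^2f/4s}=e^{-\tau^2/4s}e^z$, equation (\ref{K8}) becomes
\begin{equation}
\cK\big|_8=\frac{s^4}{(4\pi s)^{5/2}}\;\frac{\mu^4}{\Sigma}\,\partial_\Sigma^4\Big(\Sigma^{-3}e^{-\tau^2f/4s}\Big)\,.
\end{equation}
The integrals in (\ref{loop}) can now be done under the derivative, using
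\begin{equation}
\int_0^\infty\frac{s^3\,ds}{(4\pi s)^{5/2}}\,e^{-sm^2}\int_{-\infty}^\infty d\tau\,e^{-i\omega\tau-\tau^2f/4s}=\frac{1}{16\pi^2}\,\frac{\cE_{\omega,m}}{f^{3/2}}\,.
\end{equation}
For the functions (\ref{family}) we have therefore found
\begin{equation}
\Lambda[\cE_4]=\mathcal N\int_{r>r_+}d^4x\,\sqrt{g_5}\;\frac{\mu^4}{\Sigma}\,\partial_\Sigma^4\cH\,,\qquad\cH=\frac{\cE_4}{f^{3/2}\Sigma^3}\,,\label{Lam}
\end{equation}
where $g_5$ is the neutral metric and $\mathcal N$ is a pure number.

Differentiating (\ref{family}) with respect to $m^2$ at $m=0$ produces all powers $f^{3+n}$ with $n\ge0$. Because $f_0>0$, their span is dense in $C^{12}[f_0,1]$. By (\ref{line}), equation (\ref{Lam}) then holds for every $\cE_4$.

To fix $\mathcal N$ take the neutral black hole with $\cE=1$. Then $\cH=\Sigma^{-3}$, and the integrand is $360\,\mathcal N\mu^4/\Sigma^8$. Its integral must agree with that of $W$, which equals $180\mu^4/r^{16}$ for $a,b\to0$ \cite{GKT}. Hence $\mathcal N=\frac12$.

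\subsection{The free energy}

In (\ref{GL}) we need $(\rho^3\cE)\circ\mathsf g$ along the geodesic. This is simply the value of $\rho^3\cE$ on the charged solution, which by (\ref{five}) is $f^{3/2}\cE/(H_1H_5H_p)$. So
\begin{equation}
\cH(\Sigma)=\frac{\cE}{h_1h_5h_p}\,,\label{H}
\end{equation}
where $\cE$ is evaluated on the scalars of the black hole, which depend on $\Sigma$ alone.

With $u=\cos^2\theta$, the measure in (\ref{Lam}) integrated over $\varphi_1$ and $\varphi_2$ is $\pi^2\Sigma\,dr^2du$. The factor $\Sigma$ cancels and
\begin{equation}
\Delta G=-\frac{\pi\gamma\mu^4}{32G_5}\int_0^1du\int_{r_+^2}^\infty dr^2\;\cH''''\big(r^2+a^2u+b^2(1-u)\big)\,.
\end{equation}
Both integrals are elementary. The radial one leaves a horizon term, since the integrand is a coordinate derivative and not the divergence of a smooth decaying vector. We denote the average over the horizon by
\begin{equation}
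\overline{\cH^{(n)}}=\int_0^1du\;\cH^{(n)}\Big|_{r=r_+}=\frac{\cH^{(n-1)}(r_+^2+a^2)-\cH^{(n-1)}(r_+^2+b^2)}{a^2-b^2}\,.
\end{equation}
Then
\begin{equation}
\boxed{\;\Delta G=\frac{\pi\gamma\mu^4}{32G_5}\;\overline{\cH'''}\;}\label{main}
\end{equation}
which is (\ref{intro}).

We derived this for small imaginary $a$ and $b$. However, the integrand of (\ref{RS}) is a five dimensional scalar, regular at the horizon, so (\ref{RS}) is analytic in $a$ and $b$ near the origin and along the whole real domain $|a|+|b|<\sqrt\mu$. The same is true of the right hand side of (\ref{main}). The formula therefore holds for every non-extremal black hole, including the static one. Using (\ref{S0}), the entropy at fixed mass, charges and angular momenta is
\begin{equation}
S=S_0\bigg(1-\frac{\gamma\mu^4}{8(r_+^2-r_-^2)}\;\overline{\cH'''}\bigg)\,,\label{S}
\end{equation}
with the parameters defined by (\ref{charges}).

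\section{Corrected entropy of D1D5p at d=10}

The ten dimensional $\alpha'^3$ action, restricted to fields that are constant on $S^1\times T^4$, is an invariant of the type (\ref{act}). To apply (\ref{S}) we only have to find the coefficient of $W$. Supersymmetry supplies all the terms with the three-form and the dilaton.

\subsection{Entropy at tree level}

In the string frame the tree-level Lagrangian is $e^{-2\phi}(R+\gamma W+\dots)$. The term $W$ has six more derivatives than $R$, so $\cE$ is the inverse cube of the factor that multiplies $ds_5^2$ in (\ref{ten}):
\begin{equation}
\cE=\frac{H_p}{\sqrt{H_1H_5}}\,,\qquad\cH=(h_1h_5)^{-3/2}\,.\label{tree}
\end{equation}
The boost $\delta_p$ drops out of $\cH$, as Lorentz invariance along the circle requires. Equation (\ref{S}) becomes
\begin{equation}
S=S_0\Bigg(1+\frac{3\gamma\mu^4}{32(r_+^2-r_-^2)(a^2-b^2)}\bigg[\frac{5h_1^2+6h_1h_5+5h_5^2}{(h_1h_5)^{7/2}}\bigg]_{\Sigma=r_+^2+a^2}^{\Sigma=r_+^2+b^2}\Bigg)\,.\label{Stree}
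\end{equation}
Without rotation $r_+^2=\mu$, and $h_i=\mu c_i^2$ on the horizon. We then find
\begin{equation}
S=\frac{\pi^2\mu^{3/2}c_1c_5c_p}{2G_5}\bigg(1+\frac{15\gamma}{64\mu^3}\,\frac{(c_1^2+c_5^2)(7c_1^4+2c_1^2c_5^2+7c_5^4)}{c_1^9c_5^9}\bigg)\,.\label{Sstatic}
\end{equation}

\subsection{Entropy at finite string coupling}

For vanishing axion, the exact ten dimensional coupling \cite{GG} is the tree-level one multiplied by $\frac{1}{2\zeta(3)}\sum(n_1^2+n_2^2e^{-2\phi})^{-3/2}$, where the sum runs over pairs of integers that are not both zero. With the dilaton of (\ref{ten}) this gives
\begin{align}
\cH&=\frac{1}{2\zeta(3)}\sum_{(n_1,n_2)\neq(0,0)}\Big[h_5\big(n_1^2h_1+n_2^2h_5/g_s^2\big)\Big]^{-3/2}\label{exact}\\
&=(h_1h_5)^{-3/2}\bigg(1+\frac{\pi^2g_s^2}{3\zeta(3)}\,\frac{h_1}{h_5}+\text{D-instantons}\bigg)\,.\nonumber
\end{align}
Each term of the sum is a positive multiple of $(\Sigma+\lambda_1)^{-3/2}(\Sigma+\lambda_2)^{-3/2}$ with $\lambda_1,\lambda_2\ge0$. The series converges together with its derivatives, so the Leibniz rule gives
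\begin{equation}
(-1)^n\,\cH^{(n)}(\Sigma)>0\qquad\text{for all }n\ge0\text{ and }\Sigma>0\,.\label{sign}
\end{equation}
In particular $\overline{\cH'''}<0$. The ten dimensional $\alpha'^3$ term therefore raises the entropy of every non-extremal black hole of the family, at every $g_s$. This is the sign that has been linked to the weak gravity conjecture \cite{CLR}.

The terms with $n_1=0$ are the tree-level coupling of the S-dual frame. In the string units of that frame the $F1$-$NS5$-$p$ black hole has $\cH=h_5^{-3}$, and its static entropy is
\begin{equation}
S=S_0\bigg(1+\frac{15\gamma}{2\mu^3c_5^{12}}\bigg)\,.\label{NS5}
\end{equation}

\subsection{Entropy in the extremal limits}

There are two ways to reach $T=0$ with a regular horizon. The first is the BPS limit. We send $\mu\to0$ at fixed $Q_i$, $a/\sqrt\mu$ and $b/\sqrt\mu$, and obtain the black hole of \cite{BMPV}. In this limit $T$ and $r_+^2-r_-^2$ are of order $\mu$. On the horizon $h_i\to|Q_i|$, so $\overline{\cH'''}$ stays finite. By (\ref{S}) the relative correction to the entropy is of order $\mu^3$, for any $\cE$. Thus the BPS entropy and the terms of order $T$ and $T^2$ are all unchanged.

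In the static case $\mu\simeq2\pi T\sqrt{Q_1Q_5Q_p}$, and (\ref{Sstatic}) gives the first term that survives at tree level,
\begin{equation}
\frac{S-S_0}{S_0}=\frac{15\pi^3}{8}\,\gamma\,T^3Q_p^{3/2}\;\frac{(Q_1+Q_5)(7Q_1^2+2Q_1Q_5+7Q_5^2)}{(Q_1Q_5)^3}+O(T^4)\,.\label{nearBPS}
\end{equation}
At $T=0$ the entropy is $2\pi\sqrt{N_1N_5N_p}$. The correction found in \cite{Ghodsi} is therefore cancelled by the terms omitted there.

The second limit is $\mu=(a+b)^2$ with $a,b>0$ and finite boosts of either sign. These black holes are not BPS. They have $r_+^2=ab$ and $S_0=2\pi\sqrt{J_aJ_b+N_1N_5N_p}$.

We approach this limit at fixed $J$ and $Q$. By (\ref{charges}), $a$, $b$, $\delta_i$ and $M$ are then smooth functions of $\mu$, with $dM/d\mu>0$. The zero of $\mu-(a+b)^2$ is simple, since otherwise $dS_0/dM=1/T$ would stay finite. Hence all these parameters differ from their extremal values by $O(T^2)$. The only quantity in (\ref{main}) with a term linear in $T$ is
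\begin{equation}
r_+^2=\tfrac12(\mu-a^2-b^2)+\frac{2G_5}{\pi}\,TS_0\,.
\end{equation}
The shift of the Helmholtz free energy is $\Delta M_{\rm ext}-T\Delta S_{\rm ext}+O(T^2)$. Comparing with (\ref{main}), we obtain
\begin{align}
\Delta M_{\rm ext}&=\frac{\pi\gamma(a+b)^8}{32G_5}\;\overline{\cH'''}\,,\label{Mext}\\
S_{\rm ext}&=2\pi\sqrt{J_aJ_b+N_1N_5N_p}\;\bigg(1-\frac{\gamma(a+b)^8}{16}\;\overline{\cH''''}\bigg)\,.\label{Sext}
\end{align}
The averages now run between $\Sigma=a(a+b)$ and $\Sigma=b(a+b)$. By (\ref{sign}) both shifts are negative. They are the $T\to0$ limits of the terms of first order in $\gamma$. Unlike $S_0$, the entropy shift depends on the asymptotic moduli. This is possible because on such a branch the two-derivative entropy function has flat directions \cite{rot}.

\section{Discussion}

Equations (\ref{H}) and (\ref{main}) give the eight-derivative correction to the thermodynamics of the general $D1D5p$ black hole in terms of the coefficient of $R^4$ alone. The derivation takes from the literature the form (\ref{BV}) of the invariant and the fact that a half-BPS loop generates it. We have not evaluated the component actions of \cite{HILW2,BG} on this solution. The result can however be compared with three known cases, none of which was used to derive it.

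The first is the $AdS_3\times S^3\times T^4$ throat. A correction to its entropy would appear as a term $\gamma\mu(Q_1Q_5)^{-3/2}/G_5$ in $\Delta G$. For a general polynomial $P=\sum p_kz^k$ in (\ref{str}) this term would be present, with a coefficient proportional to
\begin{equation}
p_0-3p_1+12p_2-60p_3+360p_4\,.
\end{equation}
For our $P$ this is $360-1440+2160-1440+360=0$. A supertrace on a neutral black hole thus reproduces the non-renormalization \cite{GKT,KL} of a background supported by flux.

The second is the case $\delta_5=\delta_p=0$, which is T-dual to smeared D0-branes and has a Ricci-flat lift. The Lagrangian of \cite{HILW1} then applies. Relative to the neutral measure it is
\begin{equation}
\frac{\gamma}{48}\,H_1^{-3/2}\,\Str\big[(E-A^2)^3(E-9A^2)\big]\,,\qquad A^2=-\frac{s_1^2}{H_1}K^2\,.
\end{equation}
Reading the supertraces from (\ref{str}) and setting $\eta=1-H_1^{-1}$, this becomes
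\begin{equation}
\frac{\gamma\mu^4}{2\Sigma^8H_1^{3/2}}\Big(360-720\eta+675\eta^2-315\eta^3+\frac{945}{16}\eta^4\Big)=\frac{\gamma\mu^4}{2\Sigma}\,\partial_\Sigma^4(\Sigma h_1)^{-3/2}\,.
\end{equation}
It agrees with (\ref{Lam}) and (\ref{tree}), including the normalization.

The third is (\ref{NS5}), where the relative correction does not depend on the fundamental string and momentum boosts. This is what the $O(2,2)$ argument of \cite{CMW} requires.

The formula (\ref{main}) is not limited to the ten dimensional coupling. Effects that depend on the size of the torus are included by taking for $\cE$ the full five dimensional threshold function \cite{GRV}, although we have proved the sign (\ref{sign}) only for (\ref{exact}). Loops of massless fields, which give logarithmic corrections and dominate very close to extremality, are a separate effect and are not included. Our argument also does not extend directly to four dimensional black holes, because the time translation of the Euclidean Kerr metric has fixed points.

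\appendix
\section{Curvature of the neutral solution}

Let $q^2=-a^2\cos^2\theta-b^2\sin^2\theta$, so that $\Sigma=r^2-q^2$. After a linear change of the Killing coordinates, with $\xi=\partial_{\psi_0}$, the Euclidean Myers-Perry metric has the orthonormal frame
\begin{gather}
e^1=\frac{dr}{\sqrt{U_1}}\,,\quad e^2=\sqrt{U_1}\,(d\psi_0+q^2d\psi_1)\,,\quad e^3=\frac{dq}{\sqrt{U_2}}\,,\quad e^4=\sqrt{U_2}\,(d\psi_0+r^2d\psi_1)\,,\nonumber\\
e^5=\sqrt{U_3}\,\big(d\psi_0+(r^2+q^2)d\psi_1+r^2q^2d\psi_2\big)\,,
\end{gather}
where
\begin{equation}
U_1=\frac{(r^2+a^2)(r^2+b^2)-\mu r^2}{r^2\Sigma}\,,\quad U_2=-\frac{(q^2+a^2)(q^2+b^2)}{q^2\Sigma}\,,\quad U_3=\frac{a^2b^2}{r^2q^2}\,.
\end{equation}
For imaginary nonzero $a$, $b$ and $r\ge r_+$ we have $U_1,U_2\ge0$ and $U_3>0$. Since $f=|\xi|^2=U_1+U_2+U_3$ and $f\to1$ at infinity, (\ref{range}) follows.

From the exterior derivative of $\xi$ one finds that the independent components of $K_{AB}$ are
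\begin{equation}
K_{12}=\frac{\mu r}{\Sigma^2}\,,\qquad K_{34}=-\frac{\mu q}{\Sigma^2}\,.\label{Kcomp}
\end{equation}
The curvature in this frame was computed in \cite{HHOY}. In units of $\mu/\Sigma^3$ its independent components are
\begin{gather}
R_{1212}=3r^2+q^2\,,\qquad R_{3434}=r^2+3q^2\,,\qquad R_{1234}=2R_{1324}=-2R_{1423}=-4rq\,,\nonumber\\
R_{1313}=R_{1414}=R_{2323}=R_{2424}=-(r^2+q^2)\,,\nonumber\\
R_{1515}=R_{2525}=-R_{3535}=-R_{4545}=-\Sigma\,.
\end{gather}
Comparing with (\ref{Kcomp}), these are summarized by
\begin{equation}
R_{ABCD}=\frac{6\Sigma}{\mu}\Big(K_{AB}K_{CD}-K_{[AB}K_{CD]}-\text{traces}\Big)\,.\label{RKK}
\end{equation}
This is the tensor form of the known fact that the Weyl spinor of this metric is a square \cite{square}.

\section{The supertrace}

Let $X=\frac12X_{AB}\cJ^{AB}$ have rotation angles $x_1$, $x_2$, and put $x_\pm=\frac12(x_1\pm x_2)$. Then $e^X$ is conjugate to an element of $Spin(4)=SU(2)\times SU(2)$. On this subgroup the ghosts cancel the unphysical components. What remains are the 256 physical states, which form the graded representation $(\mathbf3-4\cdot\mathbf2+5\cdot\mathbf1)\otimes(\mathbf3-4\cdot\mathbf2+5\cdot\mathbf1)$. Hence
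\begin{equation}
\Str\,e^X=(2\cos x_+-2)^2(2\cos x_--2)^2=x_+^4x_-^4+O(X^{10})\,.\label{char}
\end{equation}
Reordering a product of generators changes it only by shorter products. So (\ref{char}) shows that $\Str$ vanishes on all products of fewer than eight generators and is symmetric on products of eight.

In spinor notation $X$ is a symmetric $4\times4$ matrix $X_{\alpha\beta}$ with $\det X=x_+^2x_-^2$, so the leading term of (\ref{char}) is $(\det X)^2$. Introduce Grassmann variables $\theta^\alpha_i$, $i=1,\dots,4$. For any antisymmetric matrix $Y^{ij}$, with a suitable normalization of the measure,
\begin{equation}
\int d^{16}\theta\;\exp\big(X_{\alpha\beta}Y^{ij}\theta^\alpha_i\theta^\beta_j\big)=(\det X)^2(\Pf Y)^4\,,\label{berezin}
\end{equation}
where $\Pf Y=Y^{12}Y^{34}-Y^{13}Y^{24}+Y^{14}Y^{23}$. Let $\Omega$ be the antisymmetric matrix with $\Omega^{12}=\Omega^{34}=1$ and no other independent entries. On products of eight generators, $\Str$ is then the Grassmann integral, with each generator replaced by $B^{\alpha\beta}=\Omega^{ij}\theta^\alpha_i\theta^\beta_j$.

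Under this replacement $-E$ becomes $\Psi_{\alpha\beta\kappa\lambda}B^{\alpha\beta}B^{\kappa\lambda}$, where $\Psi$ is the totally symmetric Weyl spinor. We can find $\Psi$ by evaluating on $B^{\alpha\beta}=\chi^\alpha\chi^\beta$ with a commuting spinor $\chi$. The corresponding bivector is simple and totally null, so only the first term of (\ref{RKK}) contributes, and
\begin{equation}
\Psi_{\alpha\beta\kappa\lambda}=\frac{6\Sigma}{\mu}K_{(\alpha\beta}K_{\kappa\lambda)}\,.
\end{equation}
In terms of the antisymmetric matrix $N_{ij}=K_{\alpha\beta}\theta^\alpha_i\theta^\beta_j$ we have
\begin{equation}
K\to\Omega^{ij}N_{ij}\,,\qquad-E\to8\,\Psi_{\alpha\beta\kappa\lambda}\theta_1^\alpha\theta_2^\beta\theta_3^\kappa\theta_4^\lambda=\frac{16\Sigma}{\mu}\Pf N\,.
\end{equation}
Now set $X=K$ in (\ref{berezin}). An insertion of $N_{ij}$ with $i<j$ acts as $\frac12\partial/\partial Y^{ij}$. With $\nu=4s\Sigma/\mu$ this gives
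\begin{equation}
\Str\,e^{\tau K-sE}\big|_8=(\det K)^2\;e^{\nu\Pf(\partial_Y)}(\Pf Y)^4\Big|_{Y=\tau\Omega}\,.
\end{equation}
Direct differentiation shows that $\Pf(\partial_Y)(\Pf Y)^n=n(n+2)(\Pf Y)^{n-1}$. Since $\Pf(\tau\Omega)=\tau^2$, the right hand side is
\begin{equation}
(\det K)^2\big(\tau^8+24\nu\tau^6+180\nu^2\tau^4+480\nu^3\tau^2+360\nu^4\big)\,.
\end{equation}
Finally, (\ref{Kcomp}) gives $\det K=\frac1{16}(K_{12}^2-K_{34}^2)^2=\mu^4/(16\Sigma^6)$. Hence $(\det K)^2\nu^4=s^4\mu^4/\Sigma^8$ and $\tau^2/\nu=z$, which proves (\ref{str}).

\begin{thebibliography}{99}
\bibitem{SV} A.~Strominger and C.~Vafa, ``Microscopic origin of the Bekenstein-Hawking entropy,'' hep-th/9601029.
\bibitem{Wald} R.~M.~Wald, ``Black hole entropy is the Noether charge,'' gr-qc/9307038.
\bibitem{Sen} A.~Sen, ``Black hole entropy function and the attractor mechanism in higher derivative gravity,'' hep-th/0506177.
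\bibitem{Ghodsi} A.~Ghodsi, ``$R^4$ corrections to D1D5p black hole entropy from entropy function formalism,'' hep-th/0604106.
\bibitem{follow} M.~R.~Garousi and A.~Ghodsi, ``Entropy function for non-extremal D1D5 and D2D6NS5-branes,'' arXiv:0705.2149; see also arXiv:0804.2123 and arXiv:0812.4204.
\bibitem{GKT} S.~S.~Gubser, I.~R.~Klebanov and A.~A.~Tseytlin, ``Coupling constant dependence in the thermodynamics of $N=4$ supersymmetric Yang-Mills theory,'' hep-th/9805156.
\bibitem{KL} P.~Kraus and F.~Larsen, ``Microscopic black hole entropy in theories with higher derivatives,'' hep-th/0506176.
\bibitem{Prester} P.~Dominis Prester, ``$\alpha'$-corrections and heterotic black holes,'' arXiv:1001.1452, section 5.8.
\bibitem{Myers} R.~C.~Myers, ``Superstring gravity and black holes,'' Nucl.\ Phys.\ B289 (1987) 701; Y.~Chen, ``Revisiting $R^4$ higher curvature corrections to black holes,'' arXiv:2107.01533.
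\bibitem{CMW} Y.~Chen, J.~Maldacena and E.~Witten, ``On the black hole/string transition,'' arXiv:2109.08563.
\bibitem{het} P.~A.~Cano, T.~Ort\'in, A.~Ruip\'erez and F.~Torri, ``Non-extremal, $\alpha'$-corrected black holes in 5-dimensional heterotic superstring effective action,'' arXiv:2210.01905; A.~Ruip\'erez, ``BMPV black hole at first order in $\alpha'$,'' arXiv:2606.31987.
\bibitem{HILW1} A.~Herderschee, V.~Ivo, H.~W.~Lin and Y.~Wang, ``Stringy corrections from gravity: predictions for BFSS and ABJM,'' arXiv:2611.25022.
\bibitem{HILW2} A.~Herderschee, V.~Ivo, H.~W.~Lin and Y.~Wang, ``Completing the leading stringy corrections to type II supergravity,'' arXiv:2612.25096.
\bibitem{BG} N.~Bobev and F.~F.~Gautason, ``The eight-derivative action of eleven-dimensional supergravity,'' arXiv:2612.29286.
\bibitem{BV1} G.~Bossard and V.~Verschinin, ``Minimal unitary representations from supersymmetry,'' arXiv:1406.5527, section 4.1.
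\bibitem{BV2} G.~Bossard and V.~Verschinin, ``$\cE\nabla^4R^4$ type invariants and their gradient expansion,'' arXiv:1411.3373, section 4.1.
\bibitem{GGV} M.~B.~Green, M.~Gutperle and P.~Vanhove, ``One loop in eleven dimensions,'' hep-th/9706175.
\bibitem{CY} M.~Cveti\v c and D.~Youm, ``General rotating five dimensional black holes of toroidally compactified heterotic string,'' hep-th/9603100.
\bibitem{MP} R.~C.~Myers and M.~J.~Perry, ``Black holes in higher dimensional space-times,'' Annals Phys.\ 172 (1986) 304.
\bibitem{CH} M.~Cveti\v c and C.~M.~Hull, ``Black holes and U-duality,'' hep-th/9606193.
\bibitem{CL} M.~Cveti\v c and F.~Larsen, ``General rotating black holes in string theory: greybody factors and event horizons,'' hep-th/9705192.
\bibitem{RS} H.~S.~Reall and J.~E.~Santos, ``Higher derivative corrections to Kerr black hole thermodynamics,'' arXiv:1901.11535.
\bibitem{OPS} M.~Ozkan, Y.~Pang and E.~Sezgin, ``Higher derivative supergravities in diverse dimensions,'' arXiv:2401.08945, eq.~(11.50).
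\bibitem{PS} Y.~Pang and R.~J.~Saskowski, ``What U can do: new solutions and new challenges beyond leading order,'' arXiv:2603.29151.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, ``Local BRST cohomology in Einstein-Yang-Mills theory,'' hep-th/9505173.
\bibitem{BK} G.~Bossard and A.~Kleinschmidt, ``Loops in exceptional field theory,'' arXiv:1510.07859.
\bibitem{CDFT} S.~M.~Christensen and M.~J.~Duff, Nucl.\ Phys.\ B154 (1979) 301; E.~S.~Fradkin and A.~A.~Tseytlin, Nucl.\ Phys.\ B227 (1983) 252.
\bibitem{Getzler} E.~Getzler, ``A short proof of the local Atiyah-Singer index theorem,'' Topology 25 (1986) 111.
\bibitem{GG} M.~B.~Green and M.~Gutperle, ``Effects of D-instantons,'' hep-th/9701093; M.~B.~Green and S.~Sethi, ``Supersymmetry constraints on type IIB supergravity,'' hep-th/9808061.
\bibitem{CLR} C.~Cheung, J.~Liu and G.~N.~Remmen, ``Proof of the weak gravity conjecture from black hole entropy,'' arXiv:1801.08546.
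\bibitem{BMPV} J.~C.~Breckenridge, R.~C.~Myers, A.~W.~Peet and C.~Vafa, ``D-branes and spinning black holes,'' hep-th/9602065.
\bibitem{rot} D.~Astefanesei, K.~Goldstein, R.~P.~Jena, A.~Sen and S.~P.~Trivedi, ``Rotating attractors,'' hep-th/0606244.
\bibitem{GRV} M.~B.~Green, S.~D.~Miller, J.~G.~Russo and P.~Vanhove, ``Eisenstein series for higher-rank groups and string theory amplitudes,'' arXiv:1004.0163; B.~Pioline, ``$R^4$ couplings and automorphic unipotent representations,'' arXiv:1001.3647.
\bibitem{HHOY} N.~Hamamoto, T.~Houri, T.~Oota and Y.~Yasui, ``Kerr-NUT-de Sitter curvature in all dimensions,'' hep-th/0611285.
\bibitem{square} P.-J.~De Smet, ``The Petrov type of the five-dimensional Myers-Perry metric,'' gr-qc/0312021; S.~Chawla and C.~Keeler, ``Aligned fields double copy to Kerr-NUT-(A)dS,'' arXiv:2209.09275.
\end{thebibliography}

\end{document}
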